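# Cumulants, optimal Berry–Esseen bounds and the range of Gaussian moderate deviations for sparse subgraph counts

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the cumulants of all orders of sparse generalized $U$-statistics, including the count of any fixed graph in the binomial random-connection model and in $G(n,p)$. Their growth is governed by fractional independence numbers. We replace the Kolmogorov rate $\Psi^{-1/(4k+2)}$ of Liu and Privault by the optimal rate $\Psi^{-1/2}$, with no balance assumption. For every graph we locate, within a factor $\log n$, the scale at which the Gaussian moderate deviation principle fails. Under an explicit separation condition we find that scale exactly.

## 1. Introduction

### 1.1 The model and previous results

Let $X_1,\dots,X_n$ be i.i.d. labels, and let $Y_{ij}=Y_{ji}$ be independent uniform variables on $[0,1]$, independent of the labels. Fix a symmetric measurable function $W$ with values in $[0,1]$, and let $p=p_n\in(0,1]$. The *binomial random-connection model* joins $i$ and $j$ when $Y_{ij}\le pW(X_i,X_j)$. For $W\equiv1$ it is $G(n,p)$.

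Fix a graph $G$ on $[k]$ with maximum degree $\Delta\ge1$, and let $N$ be its number of labelled copies. Put $w=\prod_{ab\in E(G)}W(X_a,X_b)$ and assume $t_G:=\mathbb Ew>0$. Call $W$ *regular* if $\sum_a\mathbb E[w\mid X_a=x]$ is a.e. constant in $x$, and *irregular* otherwise. For a graph $F$ with $v_F$ vertices and $e_F$ edges, write

$$\psi_F=n^{v_F}p^{e_F},\qquad \mu=\psi_G,\qquad \Psi_E=\min_{F\subseteq G,\ e_F\ge1}\psi_F,\qquad L=\log n .$$

A bar denotes standardization, $\kappa_j$ is the $j$th cumulant, and $d_K$ is the Kolmogorov distance to the standard normal law $\Phi$. The *moderate deviation principle (MDP) holds at scale* $a_n\to\infty$ if

$$a_n^{-2}\log\mathbb P(\pm\bar N\ge za_n)\to-z^2/2\quad\text{for all }z>0\text{ and both signs}.$$

Liu and Privault [LP] treat irregular $W$ and strongly balanced connected $G$, when $\mu\gg n$ or $\mu\ll n$. With $\Psi=\min(n,\mu)$ they prove

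$$|\kappa_j(\bar N)|\le j!^{\,k+1}(c\Psi)^{1-j/2},\qquad d_K(\bar N)\le C\Psi^{-1/(4k+2)},$$

and the MDP for $a_n=o(\Psi^{1/(4k+2)})$. They prove the same, with $\Psi=n$, for generalized $U$-statistics with a fixed bounded nondegenerate kernel. The other relevant results known to me are as follows.

* **Fixed kernels.** The rate $n^{-1/2}$ and the range $a_n=o(\sqrt n)$ are already known, from Féray, Méliot and Nikeghbali [FMN1, FMN2] and Zhang [Z1].
* **The sparse model.** Chatterjee, Chatterjee, Chakraborty and Bhattacharya [CCCB] prove asymptotic normality for all $G$ and $W$ when $p\to0$ and $\Psi_E\to\infty$, without rates. Zhang and Xia [ZX] give Edgeworth and Berry–Esseen bounds under stronger lower bounds on $p$.
* **Rates in $G(n,p)$.** For $p\le1/2$ one has $d_K\le C\Psi_E^{-1/2}$ [PS, ER]. Tails have relative error $O((1+x^3)\Psi_E^{-1/2})$ for $x\le c\min(\Psi_E^{1/6},n^2p^{e_G}\Psi_E^{-1/2})$ [Z2, BER]. This range collapses when $p$ is small.
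* **Moderate deviations in $G(n,p)$.** General graphs are treated at sufficiently high density in [DE, FMN1, GGS]. The transition out of the Gaussian regime is known for triangles with $p\gg(L/n)^{1/2}$ [AOG]. See [SW] for stars and [HMS2] for arithmetic progressions.

### 1.2 A general framework

Let $\Gamma\sim G(n,p)$ be the graph of pairs with $Y_{ij}\le p$. We consider sums over injections $\phi:[k]\to[n]$,

$$S=\sum_\phi\xi_\phi,\qquad |\xi_\phi|\le\mathbf 1\{\phi(G)\subseteq\Gamma\},$$

in one of two settings.

* **Vertex setting.** Each $\xi_\phi$ is a function of the $X_i$ and $Y_{ij}$ with $i,j\in\phi([k])$. The family $\mathcal F$ consists of all subgraphs of $G$ with at least one vertex.
* **Edge setting.** Each $\xi_\phi$ is a function of the $Y_{ij}$ with $ij\in E(\phi(G))$. The family $\mathcal F$ consists of all nonempty subgraphs of $G$ without isolated vertices.

The functions may depend on $n$ and $\phi$. Bounded generalized $U$-statistics are the vertex setting with $p=1$.

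Put $\Psi=\min_{F\in\mathcal F}\psi_F$. This equals $\min(n,\Psi_E)$ in the vertex setting and $\Psi_E$ in the edge setting. Our variance condition is

$$\Psi\to\infty,\qquad \sigma^2:=\operatorname{Var}S\ge c\mu^2/\Psi. \tag{V}$$

If $\Psi_E\to\infty$, the count $N$ satisfies (V) in each of the following cases (Section 4):

* **(i)** $W$ is irregular and $p$ is arbitrary (vertex setting);
* **(ii)** $W$ is arbitrary and $\Psi_E\le n$ (vertex setting);
* **(iii)** $W\equiv1$ and $p\le1/2$ (edge setting).

Let $\nu_F$ be the fractional matching number of $F$, and $\alpha_F=v_F-\nu_F$ its fractional independence number. For real $m>0$ put $\Lambda_{K_1}(m)=m$, and for connected $F$ with an edge put

$$\Lambda_F(m)=m^{\nu_F}\min(m,n)^{v_F-2\nu_F}.$$

Extend $\Lambda_F$ multiplicatively over components. Then $\Lambda_F(m)\le m^{\alpha_F}$, with equality for $m\le n$. Define

$$\delta_F(m)=\Lambda_F(m)/\psi_F,\qquad \delta(m)=\max_{F\in\mathcal F}\delta_F(m).$$

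We have $\delta(1)=1/\Psi$. Each of the functions $f=\Lambda_F,\delta_F,\delta$ satisfies

$$\lambda f(m)\le f(\lambda m)\le\lambda^kf(m)\qquad(\lambda\ge1). \tag{1}$$

Hence there are unique $x_*,y_*>0$ such that

$$\delta(x_*^2)=x_*/\sqrt\Psi,\qquad \delta(y_*^2/L)=y_*/\sqrt\Psi .$$

For $\Psi\ge1$, (1) gives

$$\Psi^{1/(4k-6)}\le x_*\le\sqrt\Psi,\qquad \max(x_*,\sqrt L)\le y_*\le Lx_*. \tag{2}$$

For the first inequality, note that $\delta(x_*^2)\le1$. The maximum is therefore attained at a connected $F$, which has $\alpha_F\le k-1$.

### 1.3 Results

**Theorem 1 (cumulants).** There is $C=C(k)$ such that, for all $n\ge k$, $p\in(0,1]$ and $j\ge1$,

$$|\kappa_j(S)|\le C^j\mu^j\delta(j)^{j-1}.$$

In particular, with another $C$, $\ |\kappa_j(S)|\le C^j\mu^j\max_{F\in\mathcal F}\,j!^{\,\alpha_F}\psi_F^{1-j}$.

**Theorem 2 (Kolmogorov distance).**

(a) Under (V), $d_K(\bar S)\le C\Psi^{-1/2}$.

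(b) In cases (i) and (ii) with $\Psi=o(n)$, and in case (iii) with $p=o(1)$, also $d_K(\bar N)\ge c\Psi^{-1/2}$.

(c) If $W$ is regular, $p\le1/2$ and $\Psi_E\to\infty$, then
$$d_K(\bar N)\le C\big(\Psi_E^{-1/2}+(\Psi_E/n^2)^{3/2}\big).$$
The second term cannot be improved in general.

When $\Psi\asymp n$, part (a) is also best possible in general. Indeed, for $p=1$ and $W=\mathbf 1_{A\times A}$, the count $N$ is a function of a binomial variable and has an atom of mass at least $cn^{-1/2}$.

The next theorem uses two further conditions.

**(Sep)** There is a fixed $\varepsilon>0$ such that, for large $n$, we have $x_*\le n^{-\varepsilon}\sqrt\Psi$ and no critical graph properly contains another. Here a connected $F\in\mathcal F$ is *critical* if $\delta_F(x_*^2)>n^{-\varepsilon}\delta(x_*^2)$.

**(Pos)** There are $w_0>0$ and sets $A_1,\dots,A_k$ of positive probability such that $W\ge w_0$ on $A_a\times A_b$ for every $ab\in E(G)$.

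Since $t_G>0$, (Pos) holds for block models and for every lower semicontinuous $W$ on $\mathbb R^d\times\mathbb R^d$.

**Theorem 3 (moderate deviations).** Assume (V).

(a) For $0\le x\le cx_*$,
$$\left|\log\frac{\mathbb P(\pm\bar S\ge x)}{1-\Phi(x)}\right|\le C\,\frac{1+x^3}{x_*}.$$
In particular, the MDP holds whenever $a_n=o(x_*)$.

(b) Under (Sep), part (a) holds with $y_*$ in place of $x_*$.

(c) In cases (i)–(iii), under (Pos), the MDP for $N$ at scale $a_n$ implies $a_n=o(\min(\sqrt\Psi,y_*))$.

So in the situation of (c), the threshold always lies between $x_*$ and $x_*\log n$. It is exactly $\sqrt\Psi$ if $x_*\asymp\sqrt\Psi$, and exactly $y_*$ under (Sep). For $p=n^{-\theta}$, one of these two alternatives applies unless two nested connected subgraphs both attain the maximum $\delta(x_*^2)$.

**Corollary 4.** Assume (Pos). In each row below, the MDP for $N$ holds at scale $a_n\to\infty$ **if and only if** $a_n=o(R_n)$. In rows 2–4, $p=n^{-\theta}$.

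| | Graph | Regime | $R_n$ |
|---|---|---|---|
| 1 | any $G$ | $W$ irregular, $np^\Delta\ge c$ | $\sqrt n$ |
| 2 | the cycle $C_k$ | $W$ irregular, $\frac12<\theta<1$ | $\big(\mu L^{k/2}/\sqrt{\min(n,\mu)}\big)^{1/(k-1)}$ |
| 3 | $G$ strictly balanced, $k\ge3$ | any $W$, $\theta_0<\theta<k/e_G$ | $\mu^{1/(4\alpha_G-2)}L^{\alpha_G/(2\alpha_G-1)}$ |
| 4 | any $G$ with $\Delta\ge2$ | $W\equiv1$, $0<\theta<\frac1{2\Delta-1}$ | $np^{\Delta-1/2}L$ |

Here $\theta_0<k/e_G$ depends only on $G$.

For example, take triangles and irregular $W$. The exact thresholds are

* $\sqrt n$ for $\theta\le\frac12$;
* $n^{5/4}p^{3/2}L^{3/4}$ for $\frac12<\theta\le\frac23$;
* $(npL)^{3/4}$ for $\frac23<\theta<1$.

The range in [LP] ends at $\min(n,n^3p^3)^{1/14}$.

**What is new.** Theorem 2(a) for $G(n,p)$ and the consequences for fixed kernels were known. Theorem 3 overlaps with the special cases in §1.1. To my knowledge, the remaining statements are new.

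Two questions are not settled here. A factor of at most $\log n$ remains when neither (Sep) nor $x_*\asymp\sqrt\Psi$ holds. We also prove no MDP for nonconstant regular $W$ with $\Psi_E\gg n$.

**Conventions.** Constants $c,C>0$ may change from line to line. They never depend on $n$, $p$, or the order of a cumulant or tuple. From Section 4 on, $n$ is large.

## 2. Counting overlapping copies

The *sites* of $\phi$ are the vertices of $\phi(G)$ in the vertex setting, and its edges in the edge setting. The total number of sites is $K=n$ or $K=\binom n2$ respectively, so $\Psi\le4K$.

Write $\phi\sim\chi$ if $\phi$ and $\chi$ share a site. This relation defines the *components* of a tuple $\gamma=(\phi_1,\dots,\phi_r)$, in which repetitions are allowed. Let $U_\gamma=\bigcup_i\phi_i(G)$, and give $\gamma$ the *weight* $p^{e(U_\gamma)}$. Let $T_r$ be the total weight of the connected $r$-tuples.

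Let $\operatorname{emb}(F,U)$ be the number of embeddings (injective homomorphisms) of $F$ into $U$. Apply the generalized Hölder inequality [F], using a maximum fractional matching on the edges of $F$ and the remaining weight on its vertices. This gives

$$\operatorname{emb}(F,U)\le(2e_U)^{\nu_F}v_U^{\,v_F-2\nu_F};$$

compare [JOR]. Consequently, for connected $F\subseteq G$ and a union $U$ of at most $m$ copies of $G$ in $K_n$,

$$\operatorname{emb}(F,U)\le C\Lambda_F(m). \tag{3}$$

If $F$ has an edge, (3) also holds for every $U\subseteq K_n$ with at most $m$ edges.

The next lemma is the main combinatorial step. It needs only bounds on the total number of embeddings, and none on the number through a given site.

**Lemma 5.** For each connected $F\in\mathcal F$ let $b_F\ge r$. Extend $b_F$ multiplicatively over components, and put $d=\max_{F\in\mathcal F}b_F/\psi_F$. Consider the $r$-tuples $\gamma$ with $\ell$ components such that $\operatorname{emb}(F,U_\gamma)\le b_F$ for every connected $F\in\mathcal F$. Their total weight is at most

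$$C^rr^\ell\mu^rd^{\,r-\ell}.$$

This holds for every $p>0$, with $C=C(k)$.

*Proof.* Define the *trace* of $\phi$ on a graph $U$ to be the following subgraph of $G$. Its edges are those that $\phi$ maps into $E(U)$. Its vertices are those mapped into $V(U)$ in the vertex setting, and the endpoints of its edges in the edge setting.

We reorder $\gamma$ by selecting its entries one at a time. Let $U$ be the union of the copies selected so far. For each connected $F\in\mathcal F$, regarded as a labelled subgraph, keep a list of all embeddings of $F$ into $U$. Append new embeddings at the end, in lexicographic order. The list depends only on the sequence selected so far, and its length is at most $b_F$.

The selection rule is as follows.

* If every remaining entry has empty trace on $U$, select any of them. Call this step *fresh*.
* Otherwise, choose an $F$ that is a component of the trace of some remaining entry. Among the remaining $\phi$ whose trace has $F$ as a component, select one for which $\phi|_{V(F)}$ is earliest in the list of $F$. Record $F$, the whole trace $\tau$, and this list position.

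Each component of $\gamma$ begins with one fresh step, so there are exactly $\ell$ fresh steps.

*For each $F$, the recorded positions are nondecreasing.* Suppose that $\phi$ is selected with record $F$, and that $\chi$ is selected later with record $F$ and a smaller position. Then $\chi|_{V(F)}$ was already listed when $\phi$ was selected, so $F$ was contained in the trace of $\chi$ at that time. Traces only grow, and $F$ is a component of the later trace. Hence it was also a component of the earlier trace. This contradicts the choice of $\phi$.

Now we count. There are at most $C^r$ sequences of symbols "fresh" or $(F,\tau)$. If $F$ is recorded $r_F$ times, the number of choices for its positions is at most

$$(b_F+r)^{r_F}/r_F!\le \mathrm e^r(2b_F/r)^{r_F}.$$

Fix all the records and the entries already selected. A fresh step contributes total weight at most $\mu$.

At a step with record $(F,\tau)$, the next entry is determined on $V(F)$. It has at most $b_\tau/b_F$ choices on the other components of $\tau$, and at most $n^{k-v_\tau}$ choices elsewhere. It adds exactly $e_G-e_\tau$ edges. So the step contributes at most

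$$\frac{b_\tau}{b_F}\,\frac{\mu}{\psi_\tau}\le\frac{\mu d}{b_F}.$$

Since $\sum_Fr_F=r-\ell$, the reordered sequences have total weight at most $C^r\mu^r(d/r)^{r-\ell}$. Each arises from at most $r!\le r^r$ tuples. ∎

Taking $b_F=C\Lambda_F(r)$ and $\ell=1$ gives

$$T_r\le C^r\mu^r\delta(r)^{r-1},\qquad\text{and hence}\qquad T_r\le C\mu^r\Psi^{1-r}\ \text{ for }r\le6. \tag{4}$$

## 3. Proof of Theorem 1

**Lemma 6.** Let $h\ge1/\Psi$, and suppose that $T_r\le C_1^r\mu^r(rh)^{r-1}$ for $1\le r\le j$. Then

$$|\kappa_j(S)|\le C^jj!\,\mu^jh^{j-1},\qquad C=C(k,C_1).$$

*Proof.* For a connected $r$-tuple $\gamma$, put $z(\gamma)=t^r\,\mathbb E[\xi_{\phi_1}\cdots\xi_{\phi_r}]/r!$. The expectation is bounded in absolute value by the weight of $\gamma$.

Families with disjoint sets of sites are independent. Splitting tuples into components therefore gives the identity of formal power series

$$\mathbb E\,\mathrm e^{tS}=\sum_{\ell\ge0}\frac1{\ell!}\sum_{\substack{\gamma_1,\dots,\gamma_\ell\ \text{connected}\\ \text{pairwise site-disjoint}}}\ \prod_i z(\gamma_i).$$

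We use the Mayer expansion and Penrose's tree-graph inequality (see [SS, §2]). They state that

$$\log\mathbb E\,\mathrm e^{tS}=\sum_{\ell\ge1}\frac1{\ell!}\sum_{\gamma_1,\dots,\gamma_\ell\ \text{connected}}\mathcal U(\gamma_1,\dots,\gamma_\ell)\prod_iz(\gamma_i),$$

where $|\mathcal U|$ is at most the number of spanning trees of the graph on $[\ell]$ that joins $i$ and $i'$ when $\gamma_i$ and $\gamma_{i'}$ share a site.

By hypothesis, $T_r/r!\le C^r\mu^rh^{r-1}$. Permutations of $[n]$ preserve weights and act transitively on sites. Hence the connected $r$-tuples containing a given site have total weight at most $k^2rT_r/K$. Since $1/K\le4h$, this is at most $r!\,C^r\mu^rh^r$.

Fix lengths $r_1+\dots+r_\ell=j$ and a tree on $[\ell]$, rooted at $1$, with parent map $\pi$. For $i\ge2$, the tuple $\gamma_i$ must contain one of the at most $k^2r_{\pi(i)}$ sites of its parent. Summing from the leaves to the root bounds the contribution by

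$$C^j\mu^jh^{j-1}\prod_{i\ge2}r_{\pi(i)}.$$

The sum of the last product over all parent maps is at most $j^{\ell-1}$. Therefore

$$\frac{|\kappa_j(S)|}{j!}\le C^j\mu^jh^{j-1}\sum_{\ell=1}^j\binom{j-1}{\ell-1}\frac{j^{\ell-1}}{\ell!}\le(2\mathrm eC)^j\mu^jh^{j-1}.\qquad∎$$

Take $h=\delta(j)/j$. By (1), $h\ge1/\Psi$ and $\delta(r)\le rh$ for $r\le j$. Theorem 1 now follows from (4), Lemma 6 and $j!\le j^{j-1}$. ∎

In particular, $\sigma^2\le C\mu^2/\Psi$ always holds.

## 4. The variance of subgraph counts

Here $S=N$, and $\xi_\phi$ indicates that the copy $\phi(G)$ is present.

Suppose that $\phi_1,\dots,\phi_r$ agree on $V(F)$ and have otherwise disjoint images. Use $W\le1$ and apply Jensen's inequality to the conditional expectation of $w$ given the shared labels. This gives

$$\mathbb E[\xi_{\phi_1}\cdots\xi_{\phi_r}]\ge t_G^r\,p^{re_G-(r-1)e_F}.$$

For $r\in\{2,3\}$, summing over all such tuples yields

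$$\sum\mathbb E[\xi_{\phi_1}\cdots\xi_{\phi_r}]\ge c\mu^r\psi_F^{1-r}. \tag{5}$$

Given $X=(X_i)$, the edges are independent and have probabilities at most $p$. Thus $\operatorname{Cov}(\xi_\phi,\xi_\chi\mid X)\ge0$. If the two copies share an edge, this covariance is at least $(1-p)\,\mathbb E[\xi_\phi\xi_\chi\mid X]$. By (5),

$$\mathbb E\operatorname{Var}(N\mid X)\ge c(1-p)\mu^2/\Psi_E. \tag{6}$$

This proves (V) in case (iii). It also proves it in case (ii), where necessarily $p\to0$.

If $W$ is irregular, projecting onto sums of functions of single labels gives

$$\operatorname{Var}N\ge n\operatorname{Var}\mathbb E[N\mid X_1]\ge c\mu^2/n.$$

Together with (6), this proves (V) in case (i), since $\Psi=n$ when $p>1/2$.

## 5. Proof of Theorem 2

### Part (a)

We use the Stein–Tikhomirov method with the decomposition of [BKR], following [R, ER]. We control the remainder by the Efron–Stein inequality. Put

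$$\eta_\phi=\frac{\xi_\phi-\mathbb E\xi_\phi}{\sigma},\qquad \zeta_{\phi\chi}=\eta_\phi\eta_\chi-\mathbb E\eta_\phi\eta_\chi,$$

$$Z_\phi=\sum_{\chi\sim\phi}\eta_\chi,\qquad Z_{\phi\chi}=\sum_{\omega\sim\phi\text{ or }\omega\sim\chi}\eta_\omega .$$

Let $g(t)=\mathbb E\,\mathrm e^{it\bar S}$ and $R(u)=1-iu-\mathrm e^{-iu}$. Note that $|R(u)|\le u^2/2$ and $|R'(u)|\le|u|$.

Since $\eta_\phi$ is centred and independent of $\bar S-Z_\phi$,

$$g'(t)=i\sum_\phi\mathbb E\big[\eta_\phi(1-\mathrm e^{-itZ_\phi})\mathrm e^{it\bar S}\big].$$

Also $\zeta_{\phi\chi}$ is centred and independent of $\bar S-Z_{\phi\chi}$, and $\sum_{\phi\sim\chi}\mathbb E\eta_\phi\eta_\chi=1$. It follows that

$$g'(t)+tg(t)=\mathbb E[H_t\mathrm e^{it\bar S}], \tag{7}$$

where

$$H_t=i\sum_\phi\eta_\phi R(tZ_\phi)-t\sum_{\phi\sim\chi}\zeta_{\phi\chi}(1-\mathrm e^{-itZ_{\phi\chi}}).$$

Take an independent copy of all the coordinates $X_i,Y_{ij}$, and let $\Gamma'$ be the corresponding copy of $\Gamma$. Put

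$$J_\phi=\mathbf 1\{\phi(G)\subseteq\Gamma\cup\Gamma'\},\qquad \tilde J_\phi=J_\phi+\mathbb EJ_\phi.$$

Then $|\eta_\phi|\le\tilde J_\phi/\sigma$, and this remains true after any one coordinate is replaced by its copy. For $\gamma=(\phi,\chi,\omega)$, let

$$Q_\gamma=(\tilde J_\phi\tilde J_\chi+\mathbb E\tilde J_\phi\tilde J_\chi)\,\tilde J_\omega.$$

Say that $\phi$ *uses* the coordinates on which $\xi_\phi$ is allowed to depend. There are at most $k^2$ of them, and two injections using the same coordinate share a site.

Let $H_t^{o}$ be $H_t$ with coordinate $o$ resampled. The bounds on $R$ and $R'$, together with $|\mathrm e^{iu}-\mathrm e^{iv}|\le|u-v|$, give

$$|H_t|\le\frac{Ct^2}{\sigma^3}\sum_{\gamma}Q_\gamma,\qquad |H_t-H_t^o|\le\frac{Ct^2}{\sigma^3}\sum_{\gamma\text{ uses }o}Q_\gamma .$$

Both sums run over connected triples. For the second bound, treat separately the terms whose prefactor $\eta_\phi$ or $\zeta_{\phi\chi}$ uses $o$. In all other terms only the sum $Z$ changes, and only through summands that use $o$.

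On expanding $\mathbb EQ_\gamma$, each term is a product of expectations of products of $J$'s, in which every entry of $\gamma$ occurs. Every edge of $U_\gamma$ therefore contributes at least one factor bounded by $2p$. Thus $\mathbb EQ_\gamma\le Cp^{e(U_\gamma)}$, and likewise $\mathbb EQ_\gamma Q_{\gamma'}\le Cp^{e(U_\gamma\cup U_{\gamma'})}$.

Two connected triples using the same coordinate form a connected $6$-tuple. The Efron–Stein inequality, (4) and (V) now give

$$|\mathbb EH_t|\le\frac{Ct^2T_3}{\sigma^3}\le \frac{Ct^2}{\sqrt\Psi},\qquad \mathbb E|H_t-\mathbb EH_t|^2\le\frac{Ct^4T_6}{\sigma^6}\le\frac{Ct^4}{\Psi^2}.$$

So (7) reads

$$g'(t)=(-t+\mathbb EH_t)\,g(t)+O(t^2/\Psi).$$

Put $A(t)=\int_0^t\mathbb EH_u\,du$. For $0\le u\le t\le c\sqrt\Psi$ we have $|A(t)-A(u)|\le(t^2-u^2)/4$. Variation of constants gives

$$\big|g(t)-\mathrm e^{-t^2/2+A(t)}\big|\le\frac C\Psi\int_0^tu^2\mathrm e^{-(t^2-u^2)/4}\,du\le\frac{Ct}\Psi. \tag{8}$$

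Hence $|g(t)-\mathrm e^{-t^2/2}|\le C\Psi^{-1/2}t^3\mathrm e^{-t^2/4}+Ct/\Psi$ on this range. Esseen's smoothing inequality yields

$$d_K(\bar S)\le C\int_0^{c\sqrt\Psi}\frac{|g(t)-\mathrm e^{-t^2/2}|}{t}\,dt+\frac C{\sqrt\Psi}\le\frac C{\sqrt\Psi}.$$

The constant depends only on $k$ and on the constant in (V). ∎

### Part (b)

Let $\kappa=\kappa_3(\bar N)$ and $H=\lim_{t\to0}H_t/t^2$. One more term of Taylor expansion, with the same domination as above, gives

$$\mathbb E|H_t-t^2H|\le C|t|^3T_4/\sigma^4\le C|t|^3/\Psi.$$

Comparing coefficients of $t^2$ in (7) shows that $\mathbb EH=-i\kappa/2$. Since $|\kappa|\le C\Psi^{-1/2}$, (8) gives

$$\mathbb E\sin(t\bar N)=-\tfrac16\kappa t^3\mathrm e^{-t^2/2}+O(1/\Psi)\qquad(0\le t\le1).$$

Integrate this against a fixed nonzero smooth function $b\ge0$ with compact support in $(0,1)$. The function $f(x)=\int\sin(tx)b(t)\,dt$ is odd and Schwartz, so $|\mathbb Ef(\bar N)|\le\|f'\|_1\,d_K(\bar N)$. Therefore

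$$d_K(\bar N)\ge c|\kappa|-C/\Psi.$$

It remains to bound $\kappa$ from below. Joint cumulants of disconnected triples vanish. So, with both sums over connected triples,

$$\kappa_3(N)\ge\sum\mathbb E[\xi_\phi\xi_\chi\xi_\omega]-3\sum\mathbb E[\xi_\phi\xi_\chi]\,\mathbb E\xi_\omega .$$

The first sum is at least $c\mu^3/\Psi^2$, by (5).

Each injection is adjacent to $O(n^k/K)$ others. Separating the cases $\phi\sim\chi$ and $\phi\not\sim\chi$, we see that the second sum is at most

$$CT_2\mu/K+C\mu^3/K^2\le C\mu^3/(\Psi K).$$

Our hypotheses give $\Psi=o(K)$. Hence $\kappa\ge c\Psi^{-1/2}$. ∎

### Part (c)

Conditionally on $X$, the count $N$ falls under the edge setting, and we use that setting's notation. Thus $\Psi=\Psi_E$, and $\sigma^2\ge c\mu^2/\Psi$ by (6). Put

$$\rho=\frac{\sqrt\Psi}n\le1,\qquad a=\frac{\mathbb E[N\mid X]-\mathbb EN}\sigma,\qquad b=\frac{\operatorname{Var}(N\mid X)}{\sigma^2}-1 .$$

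Then $\mathbb Ea=0$ and $\mathbb E(a^2+b)=0$.

We can write $\sigma a=p^{e_G}\sum_{|I|=k}f(X_I)$ with $f$ bounded and symmetric. Regularity says that $\mathbb E[f\mid X_1]=0$. In the expansion of the fourth moment, a term vanishes unless each of its four sets shares at least two vertices with the union of the others. Such terms involve at most $4k-4$ vertices. Hence $\mathbb Ea^4\le C\rho^4$.

The conditional variance is a sum over connected pairs. Each term is bounded by the weight of the pair and depends only on the labels of its vertices. By symmetry, changing one label changes the sum by at most $CT_2/n$. Efron–Stein gives $\operatorname{Var}b\le C/n$. Hence

$$\mathbb Eb^2\le C(n^{-1}+\rho^4),\qquad |\mathbb Eab|\le C\rho n^{-1/2}.$$

On $\{|b|\le1/2\}$, part (a) gives

$$\mathbb P(\bar N\le z\mid X)=\Phi\Big(\frac{z-a}{\sqrt{1+b}}\Big)+O(\Psi^{-1/2}).$$

By Taylor's formula, uniformly in $z$, this equals

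$$\Phi(z)-a\Phi'(z)+\tfrac12(a^2+b)\Phi''(z)-\tfrac16(a^3+3ab)\Phi'''(z)+O(a^4+b^2+\Psi^{-1/2}).$$

On $\{|b|>1/2\}$ the same expansion of the conditional probability holds trivially, because the error term dominates all the others. Taking expectations,

$$\mathbb P(\bar N\le z)-\Phi(z)=-\tfrac16\,\mathbb Ea^3\,\Phi'''(z)+O(\rho^4+\rho n^{-1/2}+\Psi^{-1/2}). \tag{9}$$

Now $|\mathbb Ea^3|\le C\rho^3$, and $\rho n^{-1/2}$ is the geometric mean of $\rho^3$ and $\Psi^{-1/2}$. This proves the bound.

For sharpness, take $G=K_2$, uniform $X_i\in\{\pm1\}$ and $W(x,y)=(1+xy)/2$. Then $\sigma^2\asymp n^2p$ and $\sigma a=\frac p2\big((\sum_i X_i)^2-n\big)$. So $\mathbb Ea^3\asymp p^{3/2}=\rho^3$. By (9), $d_K(\bar N)\asymp\rho^3$ whenever $n^{-1/2}\ll p\ll1$. ∎

## 6. Proof of Theorem 3

We use a theorem of Rudzkis, Saulis and Statulevičius, in the form of [DJS, Theorem 2.2]. Let $Z$ have mean $0$ and variance $1$. Suppose that $|\kappa_j(Z)|\le(j-2)!/D^{j-2}$ for $3\le j\le s+2$, where $s$ is even and $2\le s\le2D^2$. Then, for $0\le x\le\sqrt s/10$ and with absolute constants,

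$$\frac{\mathbb P(Z\ge x)}{1-\Phi(x)}=\mathrm e^{O(x^3/D)}\Big(1+O\Big(\frac{1+x}{\sqrt s}\Big)\Big).$$

Apply this to $\pm\bar S$, with $D=cy$ and $s\asymp D^2$. It then suffices to prove

$$|\kappa_j(\bar S)|\le C^jj!\,y^{2-j}\qquad(3\le j\le y^2), \tag{10}$$

with $y=x_*$ for part (a) and $y=y_*$ for part (b). By (2), $y\to\infty$.

### Part (a)

Theorem 1 and (V) give

$$|\kappa_j(\bar S)|\le C^j\Psi^{j/2}\delta(j)^{j-1}. \tag{11}$$

By (1), $\delta(j)\le j^k/\Psi$. Also $\delta(j)\le j/(x_*\sqrt\Psi)$ for $j\le x_*^2$. Use the first bound for one factor in (11), and the second for the other $j-2$ factors. This proves (10). ∎

### Part (b)

The logarithm comes from the following lemma: a subgraph that is rich in copies of a critical graph costs a power of $n$ per edge. Its first step, pruning to a core, follows [HMS1].

**Lemma 7.** Fix $\beta>0$ and a connected $F\subseteq G$ with $v_F\ge3$. Let $n^\beta\le r\le n^2$. Suppose that $\delta_{F'}(r)\le n^{-\beta}\delta_F(r)$ for every nonempty proper subgraph $F'\subset F$ without isolated vertices. Then, for all $u\ge r/L$,

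$$\mathbb P\big(\exists\,U\subseteq\Gamma:\ e_U\le2e_Gr,\ \operatorname{emb}(F,U)>\Lambda_F(u)\big)\le n^{-cu}.$$

*Proof.* Write $\Lambda=\Lambda_F(u)$. Since $\alpha_F\ge v_F/2\ge3/2$,

$$\Lambda\ge u\min(u,n)^{1/2}\ge rn^{c}.$$

*Step 1: a core.* Suppose that $U$ is as in the event. Repeatedly delete an edge that lies in fewer than $\Lambda/(4e_Gr)$ embeddings of $F$. The remaining graph $B$ has at least $\Lambda/2$ embeddings. By (1) and (3), its number of edges $s$ satisfies $cu\le s\le2e_Gr$.

*Step 2: many tuples with few components.* We build $s$-tuples of embeddings of $F$ into $B$. Keep a partition of $E(B)$ into classes, initially singletons. Each chosen embedding merges the classes of its edges. While there are more than $2s/L$ classes, require the next embedding to meet at least two classes. Afterwards allow any embedding.

In the first phase, at least $s/L$ classes have at most $L$ edges. Each of these meets at least $\Lambda/(4e_Gr)\ge n^c$ embeddings, and at most $(2L)^k$ embeddings lie inside it. An embedding meets at most $e_G$ classes. So the number of permitted choices is at least $cs\Lambda/(Lr)\ge\Lambda/L^3$. In the second phase there are at least $\Lambda/2$ choices.

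After $s$ steps, at most $2s/L$ classes remain. Uncovered edges are singleton classes. Thus $\Gamma$ contains at least $(\Lambda/L^3)^s$ tuples of length $s$ that cover at least $s/2$ edges and have at most $2s/L$ components in the edge setting.

*Step 3: such tuples are rare.* Put $\beta'=\beta/e_F$ and $p'=pn^{\beta'}$. Apply Lemma 5 in the edge setting, with $F,s,p'$ in place of $G,r,p$ and with $b_{F'}=C\Lambda_{F'}(s)$. Let $\psi'$ denote $\psi$ computed with $p'$.

We have $\psi'_F/\psi'_{F'}\le n^\beta\psi_F/\psi_{F'}$. The hypothesis and $s\le Cr$ therefore give

$$\psi'_F\,d\le C\Lambda_F(r)\le CL^k\Lambda .$$

For $\ell\le2s/L$ we also have $(s\psi'_F)^\ell\le n^{C\ell}\le C^s$. So the expected number of the tuples described in Step 2 is at most

$$n^{-\beta's/2}\sum_{\ell\le2s/L}C^s(s\psi_F')^\ell(\psi'_Fd)^{s-\ell}\le\big(CL^k\Lambda n^{-\beta'/2}\big)^s .$$

By Markov's inequality, a core with $s$ edges exists with probability at most $(CL^{k+3}n^{-\beta'/2})^s$. Summing over $s\ge cu$ completes the proof. ∎

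Now assume (Sep). Put

$$M=y_*^2,\qquad h=\frac1{y_*\sqrt\Psi}=\frac{\delta(M/L)}M.$$

By (2) and (Sep),

$$Mh\le n^{-\varepsilon/2},\qquad h\Psi\ge n^{\varepsilon/2},\qquad M\le n^2. \tag{12}$$

We claim that

$$T_r\le C^r\mu^r(rh)^{r-1}\qquad(1\le r\le M). \tag{13}$$

Fix $r\le M$. If $F\in\mathcal F$ is connected and not critical, then (1) and (2) give

$$\frac{\delta_F(r)}r\le\frac{\delta_F(M)}M\le\frac{L^{2k}n^{-\varepsilon}\delta(x_*^2)}{M}\le n^{-\varepsilon/2}h. \tag{14}$$

Call a connected $F\in\mathcal F$ *active* if $\delta_F(r)>rh$. An active $F$ is critical, by (14). It has three further properties.

* It has at least three vertices, because a connected member of $\mathcal F$ with at most two vertices satisfies $\delta_F(r)\le r/\Psi\le rh$.
* Its existence forces $r\ge n^{\varepsilon/(2k)}$, because $r^k/\Psi\ge\delta_F(r)>h$.
* By (Sep), its proper connected subgraphs in $\mathcal F$ are not critical, so they satisfy $\delta_{F'}(r)\le n^{-\varepsilon/2}rh$. Since $rh\le1$, the same holds for its disconnected subgraphs in $\mathcal F$.

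Lemma 7 therefore applies to every active $F$, with $\beta=\varepsilon/(2k)$.

Let $I$ be the least integer $i\ge0$ such that every subgraph of $\Gamma$ with at most $2e_Gr$ edges has at most $\Lambda_F(2^ir/L)$ embeddings of each active $F$. By Lemma 7,

$$\mathbb P(I=i)\le C\exp(-c2^ir)\qquad(i\ge1).$$

Let $Z$ count the connected $r$-tuples $\gamma$ with $U_\gamma\subseteq\Gamma$, so that $\mathbb EZ=T_r$. Then $Z^2$ counts certain $2r$-tuples with one or two components.

On $\{I=i\}$, these $2r$-tuples satisfy the embedding bounds of Lemma 5 with

$$b_F=C2^{ik}rh\,\psi_F\ge2r\qquad(F\in\mathcal F\text{ connected}).$$

For inactive $F$, this follows from (3). For active $F$, it follows from

$$\Lambda_F(2^ir/L)\le2^{ik}\frac rM\Lambda_F(M/L)\le2^{ik}rh\,\psi_F.$$

Since $rh\le1$, the corresponding $d$ is at most $C2^{ik^2}rh$. Lemma 5 gives

$$\mathbb E[Z^2;\,I=i]\le(C2^{ik^2})^{2r}\mu^{2r}(rh)^{2r-2}.$$

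By the Cauchy–Schwarz inequality on each event $\{I=i\}$,

$$T_r\le C^r\mu^r(rh)^{r-1}\Big(1+\sum_{i\ge1}\big(2^{ik^2}\mathrm e^{-c2^i}\big)^r\Big).$$

The last factor is at most $C^r$, which proves (13).

Lemma 6 and (V) now give, for $j\le M$,

$$|\kappa_j(\bar S)|\le C^jj!\,\Psi^{j/2}h^{j-1}=C^jj!\,y_*^{2-j}\cdot\frac{\sqrt\Psi}{y_*}.$$

If $j\ge L$, the last factor is at most $n\le\mathrm e^j$, and (10) follows.

If $3\le j<L$, use (11) with $\delta(j)\le j^k/\Psi$. This gives $|\kappa_j(\bar S)|\le C^j(L^k/\sqrt\Psi)^{j-2}$. By (12), $L^ky_*\le\sqrt\Psi$, so (10) follows again. ∎

### Part (c)

Suppose that the MDP holds at scale $a_n$. Since $N\ge0$, we have $\bar N\ge-C\sqrt\Psi$. The MDP requires $\mathbb P(\bar N\le-za_n)>0$ for every fixed $z$ and all large $n$. Hence $a_n=o(\sqrt\Psi)$.

Suppose, for a contradiction, that $a_n\ge c_0y_*$ along a subsequence. If $p>1/2$, we are in case (i) and $\delta(m)\le Cm/n$ for $m\le n$, so $x_*\asymp\sqrt\Psi$. This is incompatible with $c_0x_*\le a_n=o(\sqrt\Psi)$. Thus $p\le1/2$ eventually along the subsequence.

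Fix $\lambda\ge c_0^{-2}$. The constants below do not depend on $\lambda$. Put $u=\lambda a_n^2/L$, so that $u\ge y_*^2/L\ge1$. By (1),

$$\delta(u)\ge\frac{c_0\lambda a_n}{\sqrt\Psi},\qquad\text{whereas}\qquad \frac u\Psi=o\Big(\frac{a_n}{\sqrt\Psi}\Big)=o(1). \tag{15}$$

Choose $F\in\mathcal F$ with $\delta_F(u)=\delta(u)$. In the vertex setting, each isolated vertex contributes a factor $u/n\le u/\Psi$ to $\delta_F(u)$. By (15) and maximality, $F$ has no isolated vertices.

We plant a blow-up of $F$, as in [JOR]. Let $(q_a)\in[0,1]^{V(F)}$ be a minimum fractional vertex cover, so that $\sum_aq_a=\nu_F$. Put

$$m=\min(u,n),\qquad n_a=m\,(u/m^2)^{q_a}.$$

Since $1\le u\le n^2$, we have

$$1\le n_a\le m,\qquad n_an_b\le u\ \ (ab\in E(F)),\qquad \prod_an_a=\Lambda_F(u).$$

Choose disjoint sets $V_a\subset[n]$ of sizes $\lceil n_a/(2k)\rceil\le n_a$. Let $B$ be the graph that joins $V_a$ completely to $V_b$ for each $ab\in E(F)$. It has at most $e_Gu$ edges and at most $\min(ku,\,n/2+k)$ vertices.

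Define two events:

* $\mathcal E_1$: $X_i\in A_a$ for all $a\in V(F)$ and all $i\in V_a$;
* $\mathcal E_2$: $Y_{ij}\le pw_0$ for all $ij\in E(B)$.

Since $p\ge n^{-2}$, we have $\mathbb P(\mathcal E_1\cap\mathcal E_2)\ge\mathrm e^{-CuL}$.

In case (iii), conditioning on $\mathcal E_1$ does not change $\mathbb EN$. In cases (i) and (ii), it lowers $\mathbb EN$ by at most $C\mu u/n$, which is $o(\mu\delta(u))$ by (15).

Conditioning further on $\mathcal E_2$ forces the edges of $B$ to be present, so it lowers no $\mathbb E\xi_\phi$. Consider the $\phi$ that map each $a\in V(F)$ into $V_a$, and all other vertices outside $V(B)$. There are at least $c\Lambda_F(u)n^{k-v_F}$ of them. By (Pos), the conditional mean of each such $\xi_\phi$ increases by at least $c(1-p)p^{e_G-e_F}$. Therefore, for some $c_1>0$,

$$\mathbb E[N\mid\mathcal E_1\cap\mathcal E_2]-\mathbb EN\ge c\mu\delta(u)\ge2c_1\lambda a_n\sigma .$$

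Since $N\le n^k$ and $a_n\sigma\to\infty$, it follows that $\mathbb P(\bar N\ge c_1\lambda a_n\mid\mathcal E_1\cap\mathcal E_2)\ge n^{-k}$. As $u\ge1$,

$$\mathbb P(\bar N\ge c_1\lambda a_n)\ge\mathrm e^{-CuL}=\mathrm e^{-C\lambda a_n^2}.$$

The MDP would then force $c_1^2\lambda^2/2\le C\lambda$, which is false for large $\lambda$. ∎

## 7. Proof of Corollary 4

Giving every edge weight $1/\Delta$ defines a fractional matching, so $e_F\le\Delta\nu_F$ for all $F\subseteq G$.

*Row 1.* We have $\psi_F\ge n^{\alpha_F}(np^\Delta)^{\nu_F}\ge cn^{\alpha_F}$. Hence $\Psi\asymp n$ and $\delta(m)\le Cm/n$ for $m\le n$. So $x_*\asymp\sqrt n$, and Theorem 3(a),(c) applies.

In each remaining row we verify (Sep) and find a single critical graph $F$, up to isomorphism. Powers of $L$ do not change the maximizer, so $y_*$ solves $\delta_F(y_*^2/L)=y_*/\sqrt\Psi$. The solution is the stated $R_n$, and Theorem 3(b),(c) applies.

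*Row 2.* Here $\mu=(np)^k$ and $\Psi=\min(n,\mu)$. For $1\le m\le n$ put $q=m/(np)^2$. Then $\delta_{C_k}(m)=q^{k/2}$. A path $F$ on $v$ vertices has $\alpha_F=\lceil v/2\rceil$, so $\delta_F(m)\le(m/n)q^{(v-1)/2}$.

Define $x$ by $x^{k-1}=\mu/\sqrt\Psi$. Then $(x/\sqrt\Psi)^{k-1}=(np/\sqrt\Psi)^k\le n^{-c}$. At $m=x^2$ the cycle contributes $x/\sqrt\Psi<1$, so $q<1$. Every path then contributes at most $x^2/\Psi$. Thus $x_*=x$, and only $C_k$ is critical.

*Row 3.* A strictly balanced graph is connected. As $\theta\uparrow k/e_G$, we have $\log_n\mu\downarrow0$, while $\log_n\psi_F$ stays bounded away from $0$ for every nonempty proper subgraph $F$.

So, for $\theta$ close enough to $k/e_G$, case (ii) applies with $\Psi=\mu$, and only $G$ is critical. Since $\alpha_G\ge3/2$, we have $x_*=\mu^{1/(4\alpha_G-2)}\le\mu^{1/4}$.

*Row 4.* Every $F\in\mathcal F$ satisfies $e_F-1\le\Delta(v_F-2)$, so $\Psi=n^2p$. At $m=n^2p^{2\Delta-1}\ge n^{1+c}$,

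$$\delta_F(m)=p^{(2\Delta-1)\nu_F-e_F}\le p^{(\Delta-1)\nu_F}\le p^{\Delta-1}=\sqrt{m/\Psi}.$$

Equality holds throughout exactly when $F\cong K_{1,\Delta}$. Thus $x_*^2=m$, and the critical graphs are the copies of $K_{1,\Delta}$ in $G$. ∎
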